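\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\inn}[2]{({#1}\,|\,{#2})}
\newcommand{\aone}{\Box}
\newcommand{\atwo}{\Diamond}

\begin{document}

\large
\title{Ultrapowers and Connes-amenability of biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bidual of an amenable, Arens regular Banach algebra is
Connes-amenable.  Runde asked whether the converse holds, as it does for
C$^*$-algebras.  We show that it does not.  We construct a separable,
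unital, semisimple, Arens regular Banach algebra whose bidual has a normal
virtual diagonal, but which is not even weakly amenable.  The norm is such
that the product on an ultrapower descends to the bidual, while the
bilinear form of a certain derivation does not.
\end{abstract}

\section{Introduction}

When a Banach algebra $\mc A$ is Arens regular, its bidual $\mc A''$ is a
dual Banach algebra, and two notions of amenability are available for it.
Amenability of $\mc A''$ in the sense of Johnson \cite{Johnson} is very
restrictive, and implies that $\mc A$ is amenable (see \cite{GLW} and
\cite{Gour}).  Connes-amenability takes account of the weak$^*$-topology,
and $\mc A''$ has this property whenever $\mc A$ is amenable.  For
C$^*$-algebras, the work of Connes \cite{Connes} and Haagerup \cite{Haa}
shows that
\[ \mc A \text{ is amenable} \quad\Longleftrightarrow\quad
\mc A'' \text{ is Connes-amenable}. \]
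Runde asked whether this equivalence holds for every Arens regular Banach
algebra; see \cite[Section~4]{Runde}, \cite{RundeBook} and \cite{EG}.

Our proof of Arens regularity uses the description of the bidual by ultrapowers.  For
an ultrafilter $\mc U$, taking weak$^*$-limits gives a contraction
\[ \sigma_{\mc U}:(\mc A)_{\mc U}\rightarrow\mc A'';\quad
(x_i)\mapsto \text{weak$^*$-}\lim_{i\rightarrow\mc U} x_i, \]
which by local reflexivity has a right inverse when $\mc U$ is suitably
chosen.  Following Godefroy, Iochum and Loupias (\cite{GI} and \cite{IL}),
Daws showed in \cite{Daws} that the product on the bidual of an Arens regular
algebra can be computed by lifting to $(\mc A)_{\mc U}$, multiplying there,
and applying $\sigma_{\mc U}$.  He also showed that the outcome can change
when the lifts are perturbed by weakly-null families.  Both halves of
this picture have analogues here.  We build an algebra whose product is insensitive to the choice
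of lifts, which forces Arens regularity.  The same algebra carries a
derivation whose bilinear form does depend upon the lifts.  This derivation
obstructs amenability, in a way which separately weak$^*$-continuous forms
on the bidual cannot detect.

The result, Theorem~\ref{main}, is a negative answer to Runde's question.
Our algebra $\mc A$ is separable, unital and semisimple.  It is Arens regular,
as are all of its ultrapowers and even duals.  The bidual $\mc A''$ has a
normal virtual diagonal, which is more than Connes-amenability requires.
However, there is a derivation $\mc A\rightarrow\mc A'$ which is not even a
pointwise limit of inner derivations.

After fixing notation and describing earlier work, we use ultrapowers to
give a criterion for Arens regularity.  We next give a criterion for the
bidual to have a normal virtual diagonal.  We then prove an estimate for
the traces of certain words in a free algebra.  In the last section we use
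this estimate to construct a norm for which both criteria apply, and for
which the derivation is bounded.

\subsection{Notation and basic concepts}

All spaces are complex.  The dual of a Banach space $E$ is $E'$, the duality
is written $\ip{\mu}{x}$, and we regard $E$ as a subspace of $E''$.  For an
ultrafilter $\mc U$, the ultrapower $(E)_{\mc U}$ consists of the bounded
families $(x_i)$ in $E$, with the seminorm $\lim_{i\rightarrow\mc U}\|x_i\|$,
modulo the null families.  For each $E$ there is an ultrafilter $\mc U$ such
that $\sigma_{\mc U}:(E)_{\mc U}\rightarrow E''$ has an isometric right inverse;
see \cite[Proposition~6.7]{Hein}, or \cite[Theorem~3.2]{Daws} for modules.

Let $\mc A$ be a Banach algebra.  We do not insist that a unit has norm one;
this can be arranged by an equivalent norm, which affects none of the
properties we consider.  We multiply coordinatewise in $(\mc A)_{\mc U}$.
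If $\Phi=\sigma_{\mc U}((x_i))$ and $\Psi=\sigma_{\mc U}((y_i))$, then the two
Arens products (see \cite{Arens} and \cite{Dales}) are the weak$^*$-limits
\[ \Phi\aone\Psi=\lim_{i\rightarrow\mc U}\lim_{j\rightarrow\mc U}x_iy_j,\qquad
\Phi\atwo\Psi=\lim_{j\rightarrow\mc U}\lim_{i\rightarrow\mc U}x_iy_j. \]
The algebra is \emph{Arens regular} if these always coincide, and then the
product on $\mc A''$ is separately weak$^*$-continuous.  The module actions
on $\mc A'$ are given by $\ip{x\cdot\mu}{y}=\ip{\mu}{yx}$ and
$\ip{\mu\cdot x}{y}=\ip{\mu}{xy}$, and $\mu$ is \emph{almost periodic} if
$x\mapsto x\cdot\mu$ is a compact operator.

The projective tensor product $\mc A\proten\mc A$ is a bimodule for
$c\cdot(x\otimes y)=cx\otimes y$ and $(x\otimes y)\cdot c=x\otimes yc$, and
$\Delta:\mc A\proten\mc A\rightarrow\mc A$ is the product map.  The dual of
$\mc A\proten\mc A$ is the space of bounded bilinear forms on $\mc A$.  Such
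a form $S$ is \emph{weakly compact} if the operator $x\mapsto S(x,\cdot)$ is
weakly compact.  By Gantmacher's theorem, it is equivalent to ask this of
$y\mapsto S(\cdot,y)$.  The weakly compact forms make up a sub-bimodule.

A \emph{derivation} into a Banach $\mc A$-bimodule $X$ is a bounded linear map
$D$ with $D(xy)=D(x)\cdot y+x\cdot D(y)$.  It is \emph{inner} if it has the form
$x\mapsto x\cdot v-v\cdot x$ for some $v\in X$.  The algebra is \emph{amenable}
if all derivations into dual bimodules are inner, and \emph{weakly amenable} if
all derivations into $\mc A'$ are inner.

Now let $\mc A$ be Arens regular.  A dual $\mc A''$-bimodule $X$ is
\emph{normal} if $\Phi\mapsto\Phi\cdot v$ and $\Phi\mapsto v\cdot\Phi$ are
weak$^*$-continuous for each $v\in X$.  We call $\mc A''$ \emph{Connes-amenable}
if every weak$^*$-continuous derivation into a normal dual bimodule is inner.
When $\mc A''$ is unital, a \emph{normal virtual diagonal} is a bounded
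functional $M$ on the space of separately weak$^*$-continuous bilinear forms on
$\mc A''$ such that $\Phi\cdot M=M\cdot\Phi$ for $\Phi\in\mc A''$, and such that,
for $\mu\in\mc A'$, the value of $M$ at $(\Phi,\Psi)\mapsto\ip{\Phi\Psi}{\mu}$
is $\ip{1}{\mu}$.

The earlier results on Runde's question which are known to us are all positive.
In \cite[Theorem~4.4]{Runde} the equivalence is proved when $\mc A$ is an ideal
in $\mc A''$.  It is also shown in \cite[Section~4]{Runde} that $\mc A$ is
amenable if $\mc A''$ has a normal virtual diagonal and every operator
$\mc A\rightarrow\mc A'$ is weakly compact.  Weighted algebras of weakly
cancellative semigroups are treated in \cite{DawsCA}, and a further partial
answer is given in \cite{EG}.

Our construction borrows three ideas.  The
telescoping of normalised traces over blocks of doubling dimension, with a
random choice to produce cancellation, comes from the work of Enflo
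\cite{Enflo} and Davie \cite{Davie} on the approximation problem.  The trace in
Section~\ref{trace_sec} is that of a circular system in the sense of Voiculescu
\cite{Voi}, in the combinatorial form found in \cite{NS}.  Our norm satisfies a
Leibniz inequality like those of \cite{BC}; for the use of weights to force
Arens regularity, compare \cite{CY}.

\section{Ultrapowers and Arens regularity}

In \cite[Theorem~4.2]{Daws}, Arens regularity is assumed, and good lifts are
then chosen.  We argue in the other direction, starting from a finite covering
condition which makes every lift a good one.

\begin{definition}
A Banach algebra $\mc A$ has an \emph{almost affine product} if, for each
$\epsilon>0$, its closed unit ball is a union of finitely many non-empty sets
$C_1,\ldots,C_k$ such that
\begin{equation}\label{affine}
\|(x-x')(y-y')\|\leq\epsilon
\qquad (x,x'\in C_r,\ y,y'\in C_s,\ 1\leq r,s\leq k).
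\end{equation}
\end{definition}

By scaling, every ball then has such a cover.  The open mapping theorem thus
shows that the property passes to the image of $\mc A$ under a continuous
homomorphism onto a Banach algebra.

\begin{theorem}\label{regular}
Let $\mc A$ be a Banach algebra with an almost affine product.  Then:
\begin{enumerate}
\item for every ultrafilter $\mc U$, the map $\sigma_{\mc U}$ is an algebra
   homomorphism for both Arens products;
\item $\mc A$, its ultrapowers and its even duals are all Arens regular;
\item every member of $\mc A'$ is almost periodic.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x=(x_i)$ and $y=(y_i)$ be families in the unit ball, and let
$\Phi=\sigma_{\mc U}(x)$ and $\Psi=\sigma_{\mc U}(y)$.  Given $\epsilon>0$,
choose a cover satisfying (\ref{affine}), and a point $u_r$ in each $C_r$.  As
the cover is finite, there are $r,s$ and a set $I\in\mc U$ such that
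$x_i\in C_r$ and $y_i\in C_s$ for $i\in I$.  Hence
\[ \|x_iy_j-(x_iu_s+u_ry_j-u_ru_s)\|\leq\epsilon \qquad (i,j\in I). \]
We may take weak$^*$-limits here with $i=j$, or in $i$ and $j$ separately, in
either order.  This shows that each of $\sigma_{\mc U}(xy)$, $\Phi\aone\Psi$ and
$\Phi\atwo\Psi$ lies within $\epsilon$ of $\Phi\cdot u_s+u_r\cdot\Psi-u_ru_s$.
As $\epsilon$ was arbitrary, the three are equal, which gives (1).

Choosing $\mc U$ with $\sigma_{\mc U}$ surjective, we see that $\mc A$ is Arens
regular, and that $\mc A''$ is a quotient algebra of $(\mc A)_{\mc U}$.  For any
ultrafilter, each element of the unit ball of the ultrapower is represented by
a family lying in a single $C_r$.  This gives a cover of that ball by $k$ sets
which again satisfy (\ref{affine}).  So every ultrapower of $\mc A$ has an
almost affine product, and hence so does $\mc A''$.  Now (2) follows by
induction.

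Finally, for $\mu\in\mc A'$ and $y,y'\in C_s$, we have
\[ \|(y-y')\cdot\mu\|\leq\epsilon\|\mu\|+\max_r|\ip{\mu}{u_r(y-y')}|. \]
We can split each $C_s$ into finitely many sets on which the last term is at
most $\epsilon$.  Thus $\{y\cdot\mu:\|y\|\leq1\}$ is totally bounded, giving (3).
\end{proof}

\begin{proposition}\label{leibniz}
Let $\mc A$ be a Banach algebra, and let $\|\cdot\|_1$ be a seminorm for which
the unit ball of $\mc A$ is totally bounded.  Suppose that
\[ \|xy\|\leq 2\big(\|x\|_1\|y\|+\|x\|\|y\|_1\big) \qquad (x,y\in\mc A). \]
Then $\mc A$ has an almost affine product.
\end{proposition}
\begin{proof}
Write the unit ball as a finite union of sets of $\|\cdot\|_1$-diameter at most
$\epsilon/8$.  These have norm diameter at most $2$, and so (\ref{affine}) holds.
\end{proof}

\section{Diagonals and weakly compact forms}

Let $S$ be a separately weak$^*$-continuous bilinear form on $\mc A''$.  Then
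$\Phi\mapsto S(\Phi,\cdot)$ maps $\mc A''$ into $\mc A'$, and is continuous from
the weak$^*$-topology to the weak topology.  So the restriction of $S$ to
$\mc A$ is weakly compact.  This leads to the following definition.

\begin{definition}
Let $\mc A$ be a unital Banach algebra.  A \emph{wc-diagonal} for $\mc A$ is an
element $d\in\mc A\proten\mc A$ such that $\Delta(d)=1$ and, for each
$c\in\mc A$,
\begin{equation}\label{wc}
\ip{S}{c\cdot d-d\cdot c}=0 \quad\text{for every weakly compact form } S.
\end{equation}
\end{definition}

For a fixed $d$, the elements $c$ which satisfy (\ref{wc}) form a closed
subalgebra.  This is because $c\mapsto c\cdot d-d\cdot c$ is a derivation, and
the tensors annihilated by all weakly compact forms make up a closed
sub-bimodule.

The averaging in the next proof is the usual one for diagonals; for normal
virtual diagonals, see \cite{Effros} and \cite{CG}.

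\begin{proposition}\label{connes}
Let $\mc A$ be a unital Banach algebra with a wc-diagonal.  Then:
\begin{enumerate}
\item every weakly compact derivation from $\mc A$ into a Banach
   $\mc A$-bimodule is inner;
\item if $\mc A$ is Arens regular, then $\mc A''$ has a normal virtual diagonal,
   and is Connes-amenable.
\end{enumerate}
\end{proposition}
\begin{proof}
Write the wc-diagonal as $d=\sum_i x_i\otimes y_i$ with
$\sum_i\|x_i\|\|y_i\|<\infty$.  Let $D:\mc A\rightarrow X$ be a derivation, and
suppose that the form
\[ S_\omega(x,y)=\ip{\omega}{x\cdot D(y)} \qquad (x,y\in\mc A) \]
is weakly compact for all $\omega$ in some subset of $X'$ which separates the
points of $X$.  We claim that $D$ is inner.  Let $v=\sum_i x_i\cdot D(y_i)$.
Applying (\ref{wc}) to the forms $S_\omega$ gives
\[ c\cdot v=\sum_i x_i\cdot D(y_ic)=v\cdot c+1\cdot D(c) \qquad (c\in\mc A). \]
Let $w=D(1)-1\cdot D(1)$.  Then $c\cdot w=0$, while the identity
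$D(c)=D(1)\cdot c+1\cdot D(c)$ gives $1\cdot D(1)\cdot c=0$, and so
$w\cdot c=D(c)-1\cdot D(c)$.  Hence $D(c)=c\cdot(v-w)-(v-w)\cdot c$, as claimed.
If $D$ is weakly compact, then so is every $S_\omega$, and (1) follows.

Let $\mc A$ be Arens regular, and let $D$ be a weak$^*$-continuous derivation
from $\mc A''$ into a normal dual bimodule $X$.  For $\omega$ in the predual of
$X$, the formula for $S_\omega$ defines a separately weak$^*$-continuous form on
$\mc A''$.  By the claim, $D$ agrees on $\mc A$ with an inner derivation.  By
weak$^*$-continuity, the two agree on $\mc A''$.  So $\mc A''$ is Connes-amenable.

For a separately weak$^*$-continuous form $S$ on $\mc A''$, let
$\ip{M}{S}=\sum_i S(x_i,y_i)$.  The map
\[ \Phi\mapsto\sum_i\big(S(\Phi x_i,y_i)-S(x_i,y_i\Phi)\big) \]
is a norm-convergent sum of weak$^*$-continuous functionals, and so is
weak$^*$-continuous.  It vanishes on $\mc A$ by (\ref{wc}), and hence on
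$\mc A''$.  As $\Delta(d)=1$, it follows that $M$ is a normal virtual diagonal.
\end{proof}

\section{Traces of words}\label{trace_sec}

This section involves no Banach algebra norm.  We write certain tensors as
sums of terms $p\otimes q$, in such a way that every product of the factors $p$
and $q$ has small trace.  This will leave us free to prescribe the norms of
these factors later.

For each $n$, let $H_n$ be a Hilbert space of dimension $2^n$, and let
$\delta_n=2^{-n/3}$.  We work in the algebraic orthogonal sum
$H=\bigoplus_{n\geq n_0}H_n$, where $n_0$ is fixed below.  The inner product
$\inn{\cdot}{\cdot}$ is linear in its first variable, and $\xi_n$ denotes the
component of $\xi\in H$ in $H_n$.  A \emph{block} is a pair $(n,j)$ with
$n\geq n_0$ and $j\in\{0,1,2\}$.  We call $n$ its \emph{level} and $j$ its
\emph{type}.

\begin{proposition}\label{bases}
If $n_0$ is sufficiently large, then for each block $(n,j)$ we can choose an
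orthonormal basis $X_{n,j}$ of $H_n\oplus H_{n+1}$, in such a way that:
\begin{enumerate}
\item $\big|\inn{\eta_n}{\xi_n}-\frac12\inn{\eta_{n+1}}{\xi_{n+1}}\big|
   \leq\delta_n$ for all $\xi,\eta\in X_{n,j}$;
\item $|\inn{\eta_k}{\xi_k}|\leq\delta_{\max(m,n)}$ for all $k$, whenever
   $\xi\in X_{n,j}$ and $\eta\in X_{m,i}$ with $(m,i)\neq(n,j)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use L\'evy's inequality (see \cite{Led}): there are absolute constants
$C_0,c_0>0$ such that, if $F$ is a real $1$-Lipschitz function of mean zero on
the unit sphere of $\mathbb C^N$, then $|F|>t$ with probability at most
$C_0\exp(-c_0Nt^2)$.

We treat the blocks in lexicographic order.  At the block $(n,j)$, let $X$ be
the image of a fixed orthonormal basis of $H_n\oplus H_{n+1}$ under a
Haar-distributed unitary.  Define $T\xi=\xi_n-\frac12\xi_{n+1}$ on this space.
Then $T$ is a self-adjoint contraction of trace zero, so that
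$\theta\mapsto\inn{T\theta}{\theta}$ is real and $2$-Lipschitz on the sphere,
with mean zero.  For distinct $\xi,\eta\in X$, each of the vectors
$\theta^{(t)}=(\eta+\mathrm{i}^t\xi)/\sqrt2$ is uniformly distributed on the
sphere, and
\[ \inn{T\eta}{\xi}=\frac12\sum_{t=0}^3\mathrm{i}^t
\inn{T\theta^{(t)}}{\theta^{(t)}}. \]
So (1) holds provided that $|\inn{T\theta}{\theta}|\leq\delta_n/2$ for all of
these vectors, and for the members of $X$.

For (2), we need $|\inn{\eta_k}{\xi}|\leq\delta_n$ for $\xi\in X$, for
$k\in\{n,n+1\}$, and for each of the at most $18\cdot2^n$ vectors $\eta$ chosen
earlier.  The real and imaginary parts of $\xi\mapsto\inn{\eta_k}{\xi}$ are
$1$-Lipschitz with mean zero.  Altogether there are $O(4^n)$ conditions, and
each fails with probability $O(\exp(-c_12^{n/3}))$, where all constants are
absolute and $c_1>0$.  If $n_0$ is large, then some choice of $X$ satisfies
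them all.
\end{proof}

Let $\gamma=1/30$.  We fix such bases, with $n_0$ so large that also
\begin{equation}\label{small}
4n^4\delta_n\leq\gamma \qquad (n\geq n_0).
\end{equation}

Let $V=\overline H\oplus H$, and write $a(\xi)$ and $b(\xi)$ for the copies of
$\xi\in H$ in the first and second summands.  Thus $a$ is conjugate-linear and
$b$ is linear.  Let $\varphi$ be the symmetric bilinear form on $V$ with
\[ \varphi(a(\xi),b(\eta))=\inn{\eta}{\xi},\qquad
\varphi(a(\xi),a(\eta))=\varphi(b(\xi),b(\eta))=0. \]
Let $\mc T$ be the unital tensor algebra of $V$.  Define a linear functional
$\tau$ on $\mc T$ by $\tau(1)=1$ and
\[ \tau(s_1\cdots s_k)=\sum_{\rho}\prod_{\{i,j\}\in\rho}\varphi(s_i,s_j)
\qquad (s_1,\ldots,s_k\in V). \]
Here $\rho$ runs over the \emph{non-crossing pairings}, that is, the ways of
joining the points $1,\ldots,k$ of a circle in pairs by disjoint chords.  This
collection is invariant under rotation, so $\tau$ is a trace.

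A chord divides the other points into two arcs, which are paired independently.
So for $s,t\in V$ and $x,y\in\mc T$, the pairings which join $s$ to $t$
contribute
\begin{equation}\label{chord}
\varphi(s,t)\,\tau(x)\,\tau(y)
\end{equation}
to $\tau(sxty)$.  We define
\[ d_n=2^{-n}\sum_e a(e)\otimes b(e)\in\mc T\otimes\mc T, \]
where $e$ runs over any orthonormal basis of $H_n$.

\subsection{Letters and words}

For each block $(n,j)$ and each $\xi\in X_{n,j}$, we introduce two
\emph{letters} $p_{n,j,\xi}$ and $q_{n,j,\xi}$, which have the level and type
of the block.  Let $P$ be the set of the former, and $Q$ the set of the latter.
Let $W$ be the free monoid on $P\cup Q\cup\{z\}$, where $z$ is one further
symbol, and let $\mathbb C[W]$ be its monoid algebra.

Choose a sequence $(w_n)_{n\geq n_0}$ as follows.  The first two terms are the
empty word.  After that, $w_n$ is a letter of type $0$ and of level at most
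$n-2$, and each letter of type $0$ occurs infinitely often.

Let $\mc T[z]$ be the algebra of polynomials over $\mc T$ in a central
variable.  We define a unital homomorphism
$\pi:\mathbb C[W]\rightarrow\mc T[z]$ by $\pi(z)=z$ and
\begin{equation}\label{letters}
\begin{aligned}
\pi(p_{n,j,\xi})&=\lambda\big(c\,a(\xi_n)+a(\xi_{n+1})\big),\\
\pi(q_{n,j,\xi})&=\lambda\big(b(\xi_n)-\tfrac12b(\xi_{n+1})\,c\big),
\end{aligned}
\qquad
(\lambda,c)=\begin{cases}(n^2,1)&(j=0),\\ (n^2,\pi(w_n))&(j=1),\\
(n,z)&(j=2).\end{cases}
\end{equation}
The images of the letters of type $0$ lie in $V$, and they span $V$.  Hence the
polynomials in these letters are mapped onto $\mc T$, and $\pi$ is surjective.

For each block, with $(\lambda,c)$ as in (\ref{letters}), we have
\begin{equation}\label{tensor}
c\cdot d_n-d_{n+1}\cdot c=\frac1{\lambda^22^n}\sum_{\xi\in X_{n,j}}
\pi(p_{n,j,\xi})\otimes\pi(q_{n,j,\xi})
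\end{equation}
in $\mc T[z]\otimes_{\mathbb C}\mc T[z]$.  Indeed, the first factor on the right
is conjugate-linear in $\xi$ and the second is linear, so the sum does not depend
upon the orthonormal basis.  For the union of a basis of $H_n$ and a basis of
$H_{n+1}$, the identity is immediate.

For $\zeta\in\mathbb C$, let $\pi_\zeta:\mathbb C[W]\rightarrow\mc T$ be $\pi$
followed by evaluation at $z=\zeta$.  In the next result we allow a different
value of $\zeta$ at each letter.

\begin{theorem}\label{estimate}
Let $l_1,\ldots,l_k\in P\cup Q$, and let $\zeta_1,\ldots,\zeta_k$ lie in the
closed unit disc.  Suppose that $|\zeta_i-\zeta_{i'}|\leq\gamma n^{-2}$ whenever
$l_i\in P$ and $l_{i'}\in Q$ belong to the same block $(n,2)$.  Then
\[ \big|\tau\big(\pi_{\zeta_1}(l_1)\cdots\pi_{\zeta_k}(l_k)\big)\big|
\leq(1+k)^{-2}. \]
\end{theorem}
\begin{proof}
We use induction on the sum of the levels of the letters, the case $k=0$ being
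trivial.  Let $y_i=\pi_{\zeta_i}(l_i)$.  As $\tau$ is a trace, we may suppose
that $l_1$ has the greatest level, say $n$.

By (\ref{letters}), each $y_i$ is a sum of two monomials.  Each monomial
contains one displayed factor $a(\cdot)$ or $b(\cdot)$, which we call
\emph{principal}, and perhaps a factor $c$.  This $c$ is either a scalar of
modulus at most one, or the image of a letter of type $0$ and of level at most
$n-2$.  In the second case, $c$ is a member of $V$ involving only spaces $H_m$
with $m<n$.  The principal factors of $y_1$ come from $H_n\oplus H_{n+1}$.  So,
in any pairing which makes a non-zero contribution, the principal factor from
$y_1$ is joined to the principal factor from some other $y_i$.  Grouping the
terms accordingly, we write
\[ \tau(y_1\cdots y_k)=\sum_{i=2}^k\Sigma_i. \]
In particular, the trace is zero if $k=1$.

Fix $i$.  Then $\Sigma_i=0$ unless one of $l_1,l_i$ is in $P$ and the other is
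in $Q$.  Let the letter in $P$ have level $r$, vector $\xi$ and data
$(\lambda,c)$, and let the letter in $Q$ have level $s$, vector $\eta$ and data
$(\tilde\lambda,\tilde c)$, where $z$ has been replaced by the appropriate
scalars.  Note that $\max(r,s)=n$.  Reading cyclically, let $Y$ be the product
of the factors after the $P$-letter and before the $Q$-letter, and let $Z$ be
the product of those after the $Q$-letter and before the $P$-letter.  Their
lengths are $i-2$ and $k-i$, in some order.  By (\ref{chord}) and the trace
property,
\[ \Sigma_i=\lambda\tilde\lambda\,\tau(Y)\,\tau(\Gamma Z), \]
where
\[ \Gamma=\inn{\eta_s}{\xi_r}\,c+\inn{\eta_s}{\xi_{r+1}}\,1
-\tfrac12\inn{\eta_{s+1}}{\xi_r}\,c\tilde c
-\tfrac12\inn{\eta_{s+1}}{\xi_{r+1}}\,\tilde c. \]

We claim that $\lambda\tilde\lambda\,\Gamma=\sum_v t_v\pi(v)$ with
$\sum_v|t_v|\leq\gamma$, where each $v$ is a word, possibly empty, in letters of
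type $0$ whose levels sum to less than $r+s$.  Each of $1,c,\tilde c$ and
$c\tilde c$ is such a $\pi(v)$ multiplied by a scalar of modulus at most one,
and $\lambda\tilde\lambda\leq n^4$.  If the two letters belong to different
blocks, then each inner product above has modulus at most $\delta_n$, by
Proposition~\ref{bases}(2), and the claim follows from (\ref{small}).  If they
belong to the same block, then $r=s=n$ and
\[ \Gamma=\Big(\inn{\eta_n}{\xi_n}-\tfrac12\inn{\eta_{n+1}}{\xi_{n+1}}\Big)c
+\tfrac12\inn{\eta_{n+1}}{\xi_{n+1}}\,(c-\tilde c). \]
The first coefficient has modulus at most $\delta_n$, by
Proposition~\ref{bases}(1).  For types $0$ and $1$ we have $c=\tilde c$.  For
type $2$, both are scalars, and
$\lambda\tilde\lambda|c-\tilde c|=n^2|\zeta_1-\zeta_i|\leq\gamma$.  So the total
is at most $n^4\delta_n+\gamma/2\leq\gamma$, which proves the claim.

The inductive hypothesis applies to $Y$ and to each $\pi(v)Z$, because the sum
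of the levels has decreased, and no letter of type $2$ has been added.  The
product $\pi(v)Z$ has at least as many letters as $Z$.  Hence
$|\Sigma_i|\leq\gamma(i-1)^{-2}(k-i+1)^{-2}$.  Finally,
\[ \sum_{m=1}^{k-1}\frac1{m^2(k-m)^2}
=\frac1{k^2}\sum_{m=1}^{k-1}\Big(\frac1m+\frac1{k-m}\Big)^2
\leq\frac4{k^2}\sum_{m=1}^\infty\frac1{m^2}
\leq\frac{28}{(1+k)^2}, \]
and $28\gamma<1$.
\end{proof}

We define traces $\tau_\zeta$, and a bilinear form $B$, on $\mathbb C[W]$ by
\[ \tau_\zeta(f)=\tau(\pi_\zeta(f)),\qquad
B(f,g)=\frac{d}{d\zeta}\,\tau\big(\pi_\zeta(f)\pi_0(g)\big)\Big|_{\zeta=0}. \]
For $w\in W$, let $\alpha(w)$ be the sum of the levels of the $P$-letters in
$w$.  Let $\beta(w)$ be the sum of the levels of the $Q$-letters, plus the number
of occurrences of $z$.  Letters are counted with multiplicity, so $\alpha$ and
$\beta$ are additive.

\begin{corollary}\label{word_bounds}
For $u,v\in W$ and $|\zeta|\leq1$, we have $|\tau_\zeta(u)|\leq1$ and
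\[ |B(u,v)|\leq30\Big(1+\min\big(\alpha(u),\beta(v)\big)^2
+\min\big(\beta(u),\alpha(v)\big)^2\Big). \]
\end{corollary}
\begin{proof}
Each occurrence of $z$ contributes a scalar of modulus at most one.  The first
bound is thus Theorem~\ref{estimate} with all the $\zeta_i$ equal.

Let $m$ be the greatest $n$ such that one of $u,v$ contains a $P$-letter of
level $n$ and the other contains a $Q$-letter of level $n$.  Let $m=1$ if there
is no such $n$.  If $|\zeta|\leq\gamma m^{-2}$, then Theorem~\ref{estimate}
applies with the value $\zeta$ at the letters of $u$ and the value $0$ at the
letters of $v$.  So the polynomial $\zeta\mapsto\tau(\pi_\zeta(u)\pi_0(v))$ is
bounded by one on this disc.  Cauchy's estimate gives $|B(u,v)|\leq30m^2$, and
$m^2$ is at most the expression in brackets.
\end{proof}

\section{A non-amenable algebra with Connes-amenable bidual}

The bound on $B$ pairs $\alpha$ with $\beta$.  We can therefore afford to control
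$\alpha$ only by a weak-type norm, so long as we control $\beta$ by a weighted
$\ell^1$ norm.  For $f=\sum_wf(w)w\in\mathbb C[W]$, let
\[ \|f\|_1=\sum_w|f(w)|,\quad
[f]_P=\sup_{t>0}\ t\!\!\sum_{\alpha(w)>t}\!\!|f(w)|,\quad
[f]_Q=\sum_w\beta(w)|f(w)|, \]
and define a norm by
\[ \|f\|=4\big(\|f\|_1+[f]_P+[f]_Q\big). \]
Let $\mc F$ be the completion.  A letter of level $n$ has norm $4(1+n)\leq8n$.

\begin{proposition}\label{free}
With this norm:
\begin{enumerate}
\item $\mc F$ is a Banach algebra with an almost affine product;
\item the traces $\tau_\zeta$, for $|\zeta|\leq1$, extend to traces on $\mc F$ of
   norm at most one, and $B$ extends to a bounded bilinear form on $\mc F$;
\item if $R$ is a weakly compact operator from $\mc F$ to a Banach space, then
   \[ \lim_{n\rightarrow\infty}\ \frac1n\max\big\{\|R(p)\| :
   p\in P\text{ has level }n\big\}=0. \]
\end{enumerate}
\end{proposition}
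\begin{proof}
If $\alpha(uv)>t$, then $\alpha(u)>t/2$ or $\alpha(v)>t/2$.  Hence
$[fg]_P\leq2([f]_P\|g\|_1+\|f\|_1[g]_P)$.  We also have
$[fg]_Q\leq[f]_Q\|g\|_1+\|f\|_1[g]_Q$ and $\|fg\|_1\leq\|f\|_1\|g\|_1$, so that
\[ \|fg\|\leq2\big(\|f\|_1\|g\|+\|f\|\|g\|_1\big)\leq\|f\|\|g\|. \]
The seminorm $\|\cdot\|_1$ and these inequalities extend to $\mc F$ by
continuity.  For $t>0$, only finitely many words satisfy both $\alpha(w)\leq t$
and $\beta(w)\leq t$, and the sum of $|f(w)|$ over the remaining words is at
most $\|f\|/t$.  So the unit ball is totally bounded for $\|\cdot\|_1$, and (1)
follows from Proposition~\ref{leibniz}.

Corollary~\ref{word_bounds} gives $|\tau_\zeta(f)|\leq\|f\|_1$.  For $s\geq0$,
\[ \sum_u|f(u)|\min(\alpha(u),s)^2
=\int_0^s2t\sum_{\alpha(u)>t}|f(u)|\,dt\leq2s\,[f]_P. \]
We take $s=\beta(v)$, multiply by $|g(v)|$ and sum over $v$, and then do the
same with $f$ and $g$ exchanged.  By Corollary~\ref{word_bounds},
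\[ |B(f,g)|\leq30\big(\|f\|_1\|g\|_1+2[f]_P[g]_Q+2[f]_Q[g]_P\big)
\leq4\|f\|\|g\|, \]
which proves (2).

If (3) fails, then there are $\epsilon>0$ and letters $p_k\in P$, of levels
$n_k$ with $n_{k+1}\geq2n_k$, such that $\|R(p_k)\|\geq\epsilon n_k$.  Let
$f=\sum_kt_kp_k/n_k$ be a finite sum with $|t_k|\leq1$.  Then
\[ \|f\|_1\leq2,\qquad [f]_Q=0,\qquad
[f]_P\leq\sup_{t>0}\ t\sum_{n_k>t}\frac1{n_k}\leq2. \]
So there is an operator $L:c_0\rightarrow\mc F$ which sends the $k$th unit vector
to $p_k/n_k$.  The adjoint of $RL$ is a weakly compact operator into $\ell^1$,
and so is compact by Schur's theorem.  Thus $RL$ is compact.  As the unit vectors
of $c_0$ are weakly-null, $\|R(p_k)\|/n_k\rightarrow0$, a contradiction.
\end{proof}

For $|\zeta|\leq1$, let
\[ J_\zeta=\{f\in\mc F:\tau_\zeta(fg)=0\ (g\in\mc F)\}. \]
As $\tau_\zeta$ is a bounded trace with $\tau_\zeta(1)=1$, this is a proper closed
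two-sided ideal.  Our algebra is
\[ \mc A=\mc F/J,\qquad\text{where}\quad J=\bigcap_{|\zeta|\leq1}J_\zeta. \]
Each $\tau_\zeta$ drops to $\mc A$.  The kernel of $\pi$ lies in $J$, so the map
$\mathbb C[W]\rightarrow\mc A$ factors through $\pi$.  This gives a unital
homomorphism $\mc T[z]\rightarrow\mc A$ with dense range.  We use the same symbols
for letters, for members of $\mc T[z]$, and for their images in $\mc A$.  In
particular, $d_n\in\mc A\proten\mc A$, and (\ref{tensor}) holds there.

\begin{proposition}\label{diagonal}
The sequence $(d_n)$ converges in $\mc A\proten\mc A$ to a wc-diagonal $d$.
Furthermore, $\mc A$ is semisimple.
\end{proposition}
\begin{proof}
The sum in (\ref{tensor}) has $3\cdot2^n$ terms, each of norm at most $64n^2$.
For types $0$ and $1$ we have $\lambda=n^2$, and so
\[ \|d_n-d_{n+1}\|\leq\frac{192}{n^2},\qquad
\|w_n\cdot d_n-d_{n+1}\cdot w_n\|\leq\frac{192}{n^2}. \]
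The first inequality shows that $(d_n)$ converges, say to $d$.  Each letter $l$
of type $0$ equals $w_n$ for infinitely many $n$, so the second shows that
$l\cdot d=d\cdot l$.

Let $S$ be a weakly compact form on $\mc A$, and define the weakly compact
operator $R:\mc F\rightarrow\mc A'$ by $R(f)=S(f+J,\cdot)$.  For type $2$ we have
$\lambda=n$, and (\ref{tensor}) gives
\[ |\ip{S}{z\cdot d_n-d_{n+1}\cdot z}|
\leq\frac{24}{n}\max_{\xi\in X_{n,2}}\|R(p_{n,2,\xi})\|. \]
This tends to zero by Proposition~\ref{free}(3).  So (\ref{wc}) holds for $c=z$,
as well as for the letters of type $0$.  Together with $1$, these generate a
dense subalgebra of $\mc A$, and so (\ref{wc}) holds for all $c\in\mc A$.

Write $d=\sum_ix_i\otimes y_i$ with $\sum_i\|x_i\|\|y_i\|<\infty$, and define an
operator $\Theta$ on $\mc A$ by $\Theta(x)=\sum_ix_ixy_i$.  Let
$x,y\in\mc T[z]$.  For large $n$, neither involves $H_n$.  So for a unit vector
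$e\in H_n$, formula (\ref{chord}) gives
$\tau_\zeta(a(e)\,x\,b(e)\,y)=\tau_\zeta(x)\tau_\zeta(y)$.  We average over a
basis of $H_n$, let $n\rightarrow\infty$, and use density, to get
\[ \tau_\zeta(\Theta(x)y)=\tau_\zeta(x)\tau_\zeta(y)
\qquad (x,y\in\mc A,\ |\zeta|\leq1). \]
In other words,
\begin{equation}\label{expect}
\Theta(x)-\tau_\zeta(x)1\in J_\zeta/J \qquad (x\in\mc A,\ |\zeta|\leq1).
\end{equation}
The ideals $J_\zeta/J$ have zero intersection.  Taking $x=1$, we conclude that
$\Delta(d)=\Theta(1)=1$, and so $d$ is a wc-diagonal.

A closed ideal which strictly contains $J_\zeta/J$ contains some $x$ with
$\tau_\zeta(x)=1$.  It then contains $\Theta(x)$, and hence contains $1$, by
(\ref{expect}).  As maximal ideals in a unital Banach algebra are closed, each
$J_\zeta/J$ is a maximal ideal.  These ideals all contain the radical, and so
$\mc A$ is semisimple.
\end{proof}

\begin{proposition}\label{derivation}
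The form $B$ drops to $\mc A$, and $\ip{D(x)}{y}=B(x,y)$ defines a derivation
$D:\mc A\rightarrow\mc A'$ with $\ip{D(z)}{1}=1$.
\end{proposition}
\begin{proof}
Let $g\in\mathbb C[W]$.  Choose polynomials $g_0,g_1$ in the letters of type $0$
such that $\pi(g_0)$ is the constant term of $\pi(g)$, and $\pi(g_1)$ is the
coefficient of $z$.  For $f\in\mathbb C[W]$, the number $B(f,g)$ is the
derivative at $0$ of $\zeta\mapsto\tau_\zeta(fg_0)$.  Thus
\[ B(g,f)=\tau_0(g_1f),\qquad
|B(f,g)|\leq\sup_{|\zeta|\leq1}|\tau_\zeta(fg_0)|. \]
By Proposition~\ref{free}(2), both relations extend to all $f\in\mc F$.  If
$f\in J$, they show that $B(g,f)=B(f,g)=0$, and by continuity this holds for
all $g\in\mc F$.  So $B$ drops to a bounded form on $\mc A$.

For $x,y\in\mc T[z]$ we have $B(x,y)=\tau(\dot x(0)y(0))$, where the dot denotes
differentiation in $z$.  The product rule and the trace property give
\[ B(x_1x_2,y)=B(x_1,x_2y)+B(x_2,yx_1), \]
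first on $\mc T[z]$, and then on $\mc A$ by density.  This says that $D$ is a
derivation.  Finally, $B(z,1)=\tau(1)=1$.
\end{proof}

We can now answer Runde's question.

\begin{theorem}\label{main}
There is a separable, unital, semisimple Banach algebra $\mc A$ such that:
\begin{enumerate}
\item $\mc A$, its ultrapowers and its even duals are Arens regular, each map
   $\sigma_{\mc U}:(\mc A)_{\mc U}\rightarrow\mc A''$ is an algebra homomorphism,
   and every member of $\mc A'$ is almost periodic;
\item $\mc A''$ has a normal virtual diagonal and is Connes-amenable, and every
   weakly compact derivation from $\mc A$ into a Banach $\mc A$-bimodule is inner;
\item some derivation $\mc A\rightarrow\mc A'$ is not a pointwise weak$^*$-limit
   of inner derivations.  In particular, $\mc A$ is not weakly amenable, and so
   is not amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mc A=\mc F/J$.  It is unital, it is separable because $W$ is countable,
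and it is semisimple by Proposition~\ref{diagonal}.  As a quotient of $\mc F$,
it has an almost affine product, so (1) follows from Theorem~\ref{regular}.
Then (2) follows from Propositions~\ref{diagonal} and~\ref{connes}.  For every
$\mu\in\mc A'$ we have $\ip{z\cdot\mu-\mu\cdot z}{1}=0$, while the derivation of
Proposition~\ref{derivation} has $\ip{D(z)}{1}=1$.  This gives (3).
\end{proof}

Thus neither of the extra hypotheses in \cite[Section~4]{Runde}, that $\mc A$ be
an ideal in $\mc A''$, or that all operators $\mc A\rightarrow\mc A'$ be weakly
compact, can simply be omitted.

The difference between the product and the derivation can be seen in a single
ultrapower.  For each $n$, the average of $\|\xi_n\|^2$ over $\xi\in X_{n,2}$ is
$1/3$.  Choose $\xi$ with $\|\xi_n\|^2\geq1/3$, and let $x_n=p_{n,2,\xi}/n$ and
$y_n=q_{n,2,\xi}/n$.  These sequences are bounded, and $(x_n)$ is weakly-null by
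Proposition~\ref{free}(3).  So for a non-principal ultrafilter $\mc U$,
\[ \sigma_{\mc U}((x_n))=0,\qquad \sigma_{\mc U}((x_ny_n))=0,\qquad
\lim_{n\rightarrow\mc U}\ip{D(x_n)}{y_n}\geq\frac13. \]
This is the analogue, for the form $B$, of the dependence upon lifts which is
found for products in \cite[Proposition~6.2]{Daws}.

On $\mc T[z]$ we have $B(zx,y)-B(x,yz)=\tau_0(xy)$, and hence
\[ \ip{B}{z\cdot m-m\cdot z}=\tau_0(\Delta(m)) \qquad (m\in\mc A\proten\mc A). \]
So $\mc A$ has no approximate diagonal, even an unbounded one.  Taking $m=d$, we
also see that $z\cdot d-d\cdot z$ is a non-zero tensor which is annihilated by
every finite-rank form.  Hence $\mc A$ fails the approximation property.  We do
not know the answer to Runde's question for algebras with the bounded
approximation property, or for commutative algebras.

\end{document}
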